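\documentclass[oneside,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ord}{Ord}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\ladm}{\mathrm{ladm}}
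\newcommand{\lf}{\mathrm{lf}}
\newcommand{\oP}{\overline{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}

\title{On Emerton's Conjecture for the Derived Functors of Ordinary Parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Emerton's conjecture on the derived functors of $\Ord_P^G$, in its original form on locally admissible representations, for all $p$-adic reductive groups whose simple factors have rank at most one. For these groups we show that injective locally admissible representations stay injective on every compact subgroup. For arbitrary $G$ we prove the conjecture in degree one if $P$ has a Levi subgroup of semisimple rank at most one.

We also compute the derived ordinary parts of an arbitrary smooth representation. This removes the admissibility hypothesis from a theorem of Hoff, Meier and Spie\ss.
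\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $F$ be a finite extension of $\mathbb{Q}_p$ and $G$ the group of $F$-points of a connected reductive $F$-group. Let $P=MN$ and $\oP$ be opposite parabolic subgroups, and let $R$ be an Artinian local ring whose residue field $k$ has characteristic $p$. On admissible representations over $R$, the parabolic induction $\Ind_{\oP}^G$ has a right adjoint, Emerton's functor $\Ord_P^G$ of ordinary parts \cite{em1}. It is the term of degree zero of the sequence of functors
\[
\HH^n\Ord_P^G V=\bigl(\Ind_{M^+}^M \HH^n(N_0,V)\bigr)^{\lf}
\]
from \cite{em2}. Here $N_0\subseteq N$ is a compact open subgroup, $M^+$ consists of the $m\in M$ with $mN_0m^{-1}\subseteq N_0$, and $\lf$ stands for the vectors that are locally finite under the maximal split central torus $A_M$ of $M$.

One can derive $\Ord_P^G$ on the category $\Mod_R^{\sm}(G)$ of smooth representations or on its subcategory $\Mod_R^{\ladm}(G)$ of locally admissible ones. We write $\RR^n\Ord_P^G$ and $\RR^n_{\ladm}\Ord_P^G$ for the results. For locally admissible $V$ there are natural maps
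\begin{equation}\label{eq:comparison}
\RR^n_{\ladm}\Ord_P^G V\longrightarrow \RR^n\Ord_P^G V\longrightarrow \HH^n\Ord_P^G V .
\end{equation}
Emerton conjectured, for finite $k$, that the composite is an isomorphism \cite[Conjecture 3.7.2]{em2}. Hoff, Meier and Spie\ss{} \cite[Theorem A]{hms} proved that the second map is always an isomorphism. Our first result concerns the conjecture itself. Ranks are always taken over $F$.

\begin{theoremletter}[\ref{thm:conjecture}]\label{thm:A}
Suppose that $P$ contains every simple factor of $G$ of rank at least two. Then for every locally admissible $V$ and every $n\geq 0$ we have
\[
\RR^n_{\ladm}\Ord_P^G V\cong \HH^n\Ord_P^G V\cong \ind_{M^+}^M\HH^n(N_0,V).
\]
In particular, Emerton's conjecture holds for all parabolic subgroups of $G$ if the simple factors of $G$ have rank at most one.
\end{theoremletter}

The semisimple rank of $G$ is not restricted. The theorem covers, for instance, every product $\prod_i\GL_2(F_i)$ with finite extensions $F_i/F$, the groups $\GL_2(D)$ for division algebras $D$, and all forms of $\mathrm{SO}_4$.

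The conjecture was proved for $\GL_2(F)$ by Emerton and Pa\v{s}k\={u}nas \cite{ep}. Kozio\l{} \cite[Appendix A]{koz} extended this, over a finite field, to groups whose derived group is covered by $\mathrm{SL}_2$. For products of copies of $\GL_2(\mathbb{Q}_p)$ there is a block theory of locally admissible representations, see \cite[\S 3]{pan}; nothing of that kind is used here.

Theorem \ref{thm:A} follows from a statement about injective objects.

\begin{theoremletter}[\ref{thm:injective}]\label{thm:B}
Let $I$ be an injective object of $\Mod_R^{\ladm}(G)$.
\begin{enumerate}
\item If $P$ contains every simple factor of $G$ of rank at least two, then $\HH^n(N_0,I)=0$ for all $n>0$.
\item If all simple factors of $G$ have rank at most one, then $I$ is injective as a smooth representation of every compact subgroup of $G$.
\end{enumerate}
\end{theoremletter}

For $\GL_2(F)$, part (2) is the main theorem of \cite{ep}. Kozio\l{} conjectured it for all $G$, with an Iwahori subgroup and finite field coefficients, and proved it in semisimple rank zero \cite[\S 3.2]{koz}.

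We outline the proof. For a single factor of rank one, the action on the tree lets one embed an admissible representation into an admissible one that is injective on compact subgroups. This construction goes back to \cite{pas} and \cite{bp}. It is the basis of \cite{ep}, and was carried out in semisimple rank one in \cite[Theorem A.2]{koz}. We give the version we need in Section \ref{sec:amalgams}.

With several factors there is no such amalgam decomposition, and we do not construct such embeddings. Instead, in Section \ref{sec:products} we write an injective representation $I$ of a product $H\times C$ as a directed union of the $H$-representations $\Hom_C(X,I)$, where $X$ is cyclic and admissible. For $C=\ZZ$ this device appears in \cite[\S 3]{ep}. Over a field these pieces are injective for any $C$. Over $R$ this argument breaks down, as $X$ need not be flat. We therefore construct flat admissible covers on the side of $H$. They allow a d\'evissage in $X$ that requires no knowledge of $C$, and the same d\'evissage handles central isogenies.

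Our next result puts no condition on $G$.

\begin{theoremletter}[\ref{thm:degree-one}]\label{thm:C}
Suppose that $k$ is finite and that $M$ has semisimple rank at most one. Then the composite \eqref{eq:comparison} is bijective for $n=1$ and injective for $n=2$.
\end{theoremletter}

This applies to the minimal parabolic of any group, and to all proper parabolics of groups of semisimple rank two, such as $\GL_3(F)$. We do not settle the conjecture in general. Apart from Theorem \ref{thm:C}, it remains open when some simple factor of rank at least two is not contained in $P$.

Finally, we return to the second map in \eqref{eq:comparison} and drop all assumptions on $V$. We write $\RR^i\Gamma$ for the derived functors of $\Gamma=(-)^{\lf}$. They are local cohomology groups, and they vanish for $i>\dim A_M$.

\begin{theoremletter}[\ref{thm:smooth}]\label{thm:D}
For arbitrary $G$ and $P$ and every smooth representation $V$ there is a natural spectral sequence of smooth $M$-representations
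\[
E_2^{i,j}=\RR^i\Gamma\bigl(\ind_{M^+}^M\HH^j(N_0,V)\bigr)\Longrightarrow \RR^{i+j}\Ord_P^G V,
\]
and $E_2^{0,j}=\HH^j\Ord_P^G V$.
\end{theoremletter}

For locally admissible $V$ it degenerates to \cite[Theorem A]{hms}. We determine exactly for which $V$ the formula of that theorem holds, and show that it fails for $V=C_c^\infty(G,R)$ when $A_M\neq1$. The main input is the comparison theorem \cite[Theorem B]{hms}.

\section{Setup and Notation}

\subsection*{Smooth representations}

Let $H$ be a $p$-adic Lie group, possibly discrete, and $S$ a commutative Artinian ring in which $p$ is nilpotent. A smooth representation $V$ of $H$ over $S$ is \emph{admissible} if $V^U$ has finite length for every compact open subgroup $U$. It is \emph{locally admissible} if it is the union of its admissible subrepresentations. We use the following standard facts, see \cite[\S 2.2]{em1} and \cite[\S\S 2.1--2.2]{em2}. They are stated there for finite residue fields, but the proofs work in general once Pontryagin duality is replaced by Matlis duality.

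\begin{enumerate}
\item[(S1)] For a compact open subgroup $U$, the admissible $U$-representations are dual to the finitely generated modules over the Noetherian ring $S[[U]]$. Hence admissibility is stable under subquotients and extensions, and the $U$-subrepresentations of an admissible representation satisfy the descending chain condition.
\item[(S2)] The abelian category $\Mod_S^{\ladm}(H)$ has enough injectives.
\item[(S3)] Let $L$ be compact. The cohomology $\HH^n(L,-)$ is computed by continuous cochains, so it does not depend on $S$ and commutes with filtered colimits. An injective smooth $L$-representation is acyclic, and stays injective on every closed subgroup. Injectivity and acyclicity follow from the same property for a pro-$p$ Sylow subgroup. If $L$ is pro-$p$ and $S$ is a field, then $V$ is injective if and only if $\HH^1(L,V)=0$.
\end{enumerate}

Here \emph{acyclic} means that $\HH^n(L,V)=0$ for all $n>0$. We write $\Ind$ and $\ind$ for the right and the left adjoint of restriction.

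\subsection*{Coefficients}

Let $\fm$ be the maximal ideal of $R$. By Cohen's structure theorem there are a complete discrete valuation ring $\cO$ with uniformizer $p$ and a local homomorphism $\cO\to R$ inducing an isomorphism $\cO/p\cong k$. We fix $m\geq 1$ with $p^mR=0$ and put $R_0=\cO/p^m$. Since $R$ has finite length over $R_0$, a representation over $R$ is (locally) admissible if and only if it is so over $R_0$.

\subsection*{Algebraic Groups}

Bold letters denote algebraic groups over $F$, and the corresponding plain letters their groups of $F$-points. The \emph{simple factors} of $\mathbf{G}$ are the $F$-almost simple normal subgroups of its derived group.

Let $\mathbf{H}$ be connected reductive of semisimple rank one. Then $H$ acts on its Bruhat--Tits tree. The stabilizer of a vertex is open, is compact modulo the centre, and permutes the adjacent edges transitively \cite{tits}. If $H$ inverts an edge we pass to the barycentric subdivision. An edge is then a fundamental domain, so by \cite[I.4]{trees}
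\begin{equation}\label{eq:amalgam}
H=H_0*_{H_{01}}H_1
\end{equation}
is the amalgam of the stabilizers of its two vertices over the stabilizer of the edge. Every compact subgroup is conjugate into $H_0$ or $H_1$. In semisimple rank zero $H$ is compact modulo its centre, and we read \eqref{eq:amalgam} with $H_0=H_1=H_{01}=H$.

\subsection*{Ordinary Parts}

We choose data as in \cite[\S 2]{hms}. The first datum is a decreasing sequence of Iwahori-decomposed compact open subgroups $K_i\subseteq G$ with intersection $N_0$. The second is an open submonoid $A_M^+\subseteq A_M\cap M^+$, finitely generated modulo compact open subgroups, whose Hecke action on $V^{N_0}$ preserves each $V^{K_i}$. The third is an element $b\in A_M^+$ with $A_M=A_M^+[b^{-1}]$ and $M=M^+[b^{-1}]$. Thus $\ind_{M^+}^MX=X[b^{-1}]$, and this functor is exact.

We also fix a discrete cocompact subgroup $Z_M\cong\ZZ^a$ of $A_M$, where $a=\dim\mathbf{A}_{\mathbf{M}}$. A smooth vector is locally finite under $A_M$ if and only if it is so under $Z_M$. We use the following results.

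\begin{enumerate}
\item[(O1)] The functor $\Ind_{\oP}^G$ is exact and preserves admissibility \cite{em1}. Its restriction to $A_M$-locally finite representations is left adjoint to $\Ord_P^G$, see \cite{vig} and \cite[\S 4]{hms}.
\item[(O2)] For an $A_M^+$-locally finite smooth $M^+$-representation $X$, the natural map $(\Ind_{M^+}^MX)^{\lf}\to X[b^{-1}]$ is bijective, see \cite[Lemma 3.2.1]{em2} and \cite[\S 4]{hms}.
\item[(O3)] For locally admissible $V$ there are natural isomorphisms $\RR^n\Ord_P^GV\cong\HH^n\Ord_P^GV\cong\HH^n(N_0,V)[b^{-1}]$, see \cite[Theorem A]{hms}. In particular, the $\HH^n\Ord_P^G$ form a $\delta$-functor on $\Mod_R^{\ladm}(G)$ that commutes with filtered colimits.
\item[(O4)] If $k$ is finite, then $\HH^n\Ord_P^G$ preserves admissibility \cite[Theorem 3.4.7]{em2}.
\item[(O5)] For $K=K_i$ there is a $G\times A_M$-equivariant isomorphism $(\ind_K^GR)[b^{-1}]\cong\Ind_{\oP}^G\ind_{K\cap M}^MR$, see \cite[Theorem B and \S 3]{hms}. Since $\ind_{K\cap M}^MR$ is free over $R[A_M/(A_M\cap K)]$, the left hand side is flat over this ring.
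\end{enumerate}

\section{Representations of Amalgams}\label{sec:amalgams}

Fix a $p$-adic Lie group $H$ and a discrete central subgroup $Z$. Assume that $H=H_0*_{H_{01}}H_1$ for open subgroups $H_0$, $H_1$, $H_{01}$ that contain $Z$ and are compact modulo $Z$. Fix also a commutative Artinian ring $S$ in which $p$ is nilpotent and a character $\zeta\colon Z\to S^\times$. For an open subgroup $D\supseteq Z$ let $\Mod_\zeta(D)$ be the category of smooth $D$-representations over $S$ on which $Z$ acts through $\zeta$.

The first lemma is the construction of \cite{pas,bp,ep,koz} mentioned in the introduction.

\begin{lemma}\label{lem:embedding}
Every admissible $Y\in\Mod_\zeta(H)$ embeds into an admissible $\Omega\in\Mod_\zeta(H)$ that is injective in $\Mod_\zeta(D)$ for $D=H_0,H_1,H_{01}$.
\end{lemma}

\begin{proof}
Let $E$ be the injective hull of $S/\operatorname{rad}(S)$, an $S$-module of finite length. For $D$ as in the statement let $\cE_D$ be the representation of $D$, by right translation, on the locally constant functions $f\colon D\to E$ with $f(zd)=\zeta(z)f(d)$ for $z\in Z$. It is admissible and represents the functor $\Hom_S(-,E)$, so it is an injective cogenerator of $\Mod_\zeta(D)$. By the descending chain condition, $Y$ embeds into a finite power of $\cE_D$.

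Put $d_i=[H_i:H_{01}]$. The restriction of $\cE_{H_i}$ to $H_{01}$ is $\cE_{H_{01}}^{d_i}$. So for large $n$ there are $H_i$-equivariant embeddings
\[
Y\hookrightarrow\Omega_0=\cE_{H_0}^{nd_1},\qquad Y\hookrightarrow\Omega_1=\cE_{H_1}^{nd_0},
\]
and $\Omega_0$ and $\Omega_1$ are isomorphic injective objects of $\Mod_\zeta(H_{01})$.

In this category write $\Omega_i=Y_i\oplus Y_i'$, where $Y_i$ is an injective envelope of $Y$. There is an isomorphism $Y_0\cong Y_1$ extending the identity of $Y$. The socle of $\Omega_i$ has finite length, so $Y_0'$ and $Y_1'$ have isomorphic socles. Every object of $\Mod_\zeta(H_{01})$ is a union of subobjects of finite length. Hence $Y_i'$ is the injective envelope of its socle, and $Y_0'\cong Y_1'$.

We obtain an $H_{01}$-equivariant isomorphism $\Omega_0\cong\Omega_1$ that is the identity on $Y$. Using it to identify the two spaces, we get actions of $H_0$ and $H_1$ that agree on $H_{01}$. They define an action of $H$ extending the one on $Y$. It is smooth and admissible because $H_{01}$ is open.
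\end{proof}

\begin{lemma}\label{lem:ext}
Let $\Omega$ be as in Lemma \ref{lem:embedding}, let $\sigma\in\Mod_\zeta(H_0)$, and let $X$ be any subrepresentation of $\ind_{H_0}^H\sigma$. Then $\Ext^1(X,\Omega)=0$ in $\Mod_\zeta(H)$.
\end{lemma}

\begin{proof}
By Shapiro's lemma, $\Ext^n(\ind_D^H\tau,\Omega)=0$ for $n>0$, for $D=H_0,H_1,H_{01}$ and for all $\tau\in\Mod_\zeta(D)$. For any $U\in\Mod_\zeta(H)$, the chain complex of the tree of the amalgam gives an exact sequence
\[
0\longrightarrow\ind_{H_{01}}^HU\longrightarrow\ind_{H_0}^HU\oplus\ind_{H_1}^HU\longrightarrow U\longrightarrow0 .
\]
Thus $\Ext^2(U,\Omega)=0$. Taking $U=(\ind_{H_0}^H\sigma)/X$, we see that $\Ext^1(X,\Omega)$ is a quotient of $\Ext^1(\ind_{H_0}^H\sigma,\Omega)=0$.
\end{proof}

\begin{definition}
A $p$-adic Lie group has \emph{property} (E) if the following holds over every Artinian local ring of residue characteristic $p$: each admissible representation embeds into an admissible representation whose restriction to every compact subgroup is injective.
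\end{definition}

\begin{prop}\label{prop:E}
Compact $p$-adic Lie groups, the group $\ZZ$, and the groups of $F$-points of semisimple groups of rank at most one have property \textup{(E)}.
\end{prop}

\begin{proof}
In the first and the last case, apply Lemma \ref{lem:embedding} with $Z=1$ to the trivial amalgam or to \eqref{eq:amalgam}. Every compact subgroup is conjugate into $H_0$ or $H_1$, so (S3) gives the claim.

An admissible representation $Y$ of $\ZZ$ over $S$ is an $S[t^{\pm1}]$-module of finite length over $S$. Both $t$ and $t^{-1}$ act by endomorphisms that are integral over $S$. Hence $Y$ is killed by a monic polynomial $f$ with $f(0)\in S^\times$. Let $Y'$ be an injective hull of the $S$-module $Y$. Then $Y$ embeds into $\Hom_S(S[t^{\pm1}]/(f),Y')$, which is an injective $S$-module of finite length.
\end{proof}

Property (E) over $\cO/p^{2m}$ produces flat covers over $R_0=\cO/p^m$.

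\begin{lemma}\label{lem:flat-one}
If a group has property \textup{(E)}, then each of its admissible representations $Y$ over $R_0$ is a quotient of an admissible representation that is flat over $R_0$.
\end{lemma}

\begin{proof}
View $Y$ as a representation over $\cO/p^{2m}$ and embed it into $\Omega$ as in (E). Taking the trivial subgroup shows that $\Omega$ is injective, hence free, over $\cO/p^{2m}$. Therefore $\Omega[p^j]=p^{2m-j}\Omega$ for $0\leq j\leq 2m$. Put
\[
Y'=\{w\in\Omega : p^mw\in Y\}/Y .
\]
This is an admissible representation over $R_0$. Multiplication by $p^m$ induces a map $Y'\to Y$, which is surjective because $Y\subseteq\Omega[p^m]=p^m\Omega$.

It remains to show that $\Tor_1^{R_0}(k,Y')=Y'[p]/p^{m-1}Y'$ vanishes. Let $w\in\Omega$ with $pw\in Y$. Then $p^{m+1}w=0$, so $w=p^{m-1}w'$ for some $w'\in\Omega$. As $p^mw'=pw$ lies in $Y$, the element $w'$ defines a class in $Y'$. So the class of $w$ lies in $p^{m-1}Y'$.
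\end{proof}

\section{Injective Representations of Product Groups}\label{sec:products}

The goal of this section is Theorem \ref{thm:product}, which computes the cohomology of injective locally admissible representations of a product $H\times C$. No assumption on $C$ will be made.

We start with arbitrary $p$-adic Lie groups $H$ and $C$. Call a left ideal $\fa\subseteq R[C]$ \emph{admissible} if $R[C]/\fa$ is smooth and admissible. The intersection of two admissible ideals is admissible. For a representation $V$ of $H\times C$ we write
\[
V[\fa]=\{v\in V:\fa v=0\}=\Hom_{R[C]}(R[C]/\fa,V).
\]

\begin{lemma}\label{lem:slices}
Let $V\in\Mod_R^{\ladm}(H\times C)$, and let $X$ be an admissible $C$-representation over $R$.
\begin{enumerate}
\item If $Y$ is an admissible $H$-representation over $R_0$, then $Y\otimes_{R_0}X$ is an admissible representation of $H\times C$ over $R$.
\item The restrictions of $V$ to $H$ and to $C$ are locally admissible. In particular, $V$ is the directed union of the $V[\fa]$ for admissible $\fa$.
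\item If $X$ is finitely generated, then $\Hom_{R[C]}(X,V)$ is a locally admissible $H$-representation.
\item If $X$ is finitely generated, $pX=0$, and $V$ is injective in $\Mod_R^{\ladm}(H\times C)$, then $\Hom_{R[C]}(X,V)$ is injective in $\Mod_k^{\ladm}(H)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The graded pieces of the $p$-adic filtration of $Y\otimes_{R_0}X$ are quotients of $(Y/pY)\otimes_k(X/pX)$. For compact open subgroups $U\subseteq H$ and $U'\subseteq C$, the $U\times U'$-invariants of this representation are $(Y/pY)^U\otimes_k(X/pX)^{U'}$. This space has finite dimension, so (S1) applies.

(2) Let $v\in V$ be fixed by a compact open subgroup $U'\subseteq C$. Then $R[H]v$ lies in $(R[H\times C]v)^{U'}$, which is an admissible $H$-representation. The argument for $C$ is the same.

(3) Evaluation at a finite set of generators embeds $\Hom_{R[C]}(X,V)$ into a finite power of $V$.

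(4) By (1) and (3), the functor $\Hom_{R[C]}(X,-)$ is right adjoint to the exact functor $(-)\otimes_kX$ from $\Mod_k^{\ladm}(H)$ to $\Mod_R^{\ladm}(H\times C)$.
\end{proof}

For the rest of the section we assume that $H=H_1\times\dots\times H_r$, where each $H_j$ has property (E).

\subsection{Coefficients in a Field}

\begin{prop}\label{prop:field}
An injective object $I$ of $\Mod_k^{\ladm}(H)$ is injective as a smooth representation of every compact subgroup of $H$.
\end{prop}

\begin{proof}
By (S3) it suffices to treat pro-$p$ subgroups. We argue by induction on $r$.

Let $r=1$, and let $V\subseteq I$ be admissible. Embed $V$ into $\Omega$ as in (E). Since $I$ is injective, the inclusion $V\to I$ factors through $\Omega$. So it induces zero on $\HH^1(L,-)$ for every pro-$p$ subgroup $L$. Passing to the union over $V$ gives $\HH^1(L,I)=0$, and $I$ is injective over $L$.

Now write $H=H_1\times H'$. A pro-$p$ subgroup of $H$ lies in the product $L_1\times L'$ of its two projections. By (S3) it suffices to prove that $\HH^1(L_1\times L',I)=0$. We apply Lemma \ref{lem:slices} twice, with $R=k$.

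First, $I$ is the directed union of the $I[\fa]$ for admissible $\fa\subseteq k[H']$. Each of these is injective in $\Mod_k^{\ladm}(H_1)$. So $I$ is $L_1$-acyclic by the case $r=1$.

Second, $I^{L_1}$ is the directed union of the $I[\fb]$ for those admissible $\fb\subseteq k[H_1]$ that contain $u-1$ for all $u\in L_1$. Each of these is injective in $\Mod_k^{\ladm}(H')$. So $I^{L_1}$ is $L'$-acyclic by induction. The Hochschild--Serre spectral sequence finishes the proof.
\end{proof}

\subsection{Artinian Coefficients}

\begin{lemma}\label{lem:flat}
Every cyclic admissible $H$-representation $Y$ over $R_0$ is a quotient of an admissible representation that is flat over $R_0$.
\end{lemma}

\begin{proof}
Let $y$ generate $Y$, and let $\fa_j\subseteq R_0[H_j]$ be its annihilator. By Lemma \ref{lem:slices}(2), the representation $Y_j=R_0[H_j]/\fa_j$ is admissible. Since the $H_j$ commute, $Y$ is a quotient of
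\[
R_0[H]\Big/\sum_jR_0[H]\fa_j=Y_1\otimes_{R_0}\dots\otimes_{R_0}Y_r .
\]
Choose flat admissible covers $Y_j'\to Y_j$ by Lemma \ref{lem:flat-one}. Their tensor product is flat and surjects onto $Y$. It is admissible by Lemma \ref{lem:slices}(1).
\end{proof}

\begin{lemma}\label{lem:exact}
Let $I$ be injective in $\Mod_R^{\ladm}(H\times C)$, and let $X'\subseteq X$ be finitely generated admissible $C$-representations over $R$. Then the restriction map
\[
\Hom_{R[C]}(X,I)\longrightarrow\Hom_{R[C]}(X',I)
\]
is surjective.
\end{lemma}

\begin{proof}
Let $\varphi\in\Hom_{R[C]}(X',I)$. By Lemmas \ref{lem:slices}(3) and \ref{lem:flat} there are a flat admissible $H$-representation $Y$ over $R_0$ and an $H$-map $Y\to\Hom_{R[C]}(X',I)$ that sends some $y\in Y$ to $\varphi$. This map corresponds to an $H\times C$-map $Y\otimes_{R_0}X'\to I$.

By flatness, $Y\otimes_{R_0}X'$ is a subrepresentation of $Y\otimes_{R_0}X$, and the latter is admissible by Lemma \ref{lem:slices}(1). So our map extends to some $\Phi\colon Y\otimes_{R_0}X\to I$. Then $x\mapsto\Phi(y\otimes x)$ extends $\varphi$.
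\end{proof}

\begin{theorem}\label{thm:product}
Let $I$ be injective in $\Mod_R^{\ladm}(H\times C)$.
\begin{enumerate}
\item Let $L\subseteq H\times C$ be a compact subgroup that projects injectively to $H$ and whose image in $C$ is finite and central. Then $I$ is $L$-acyclic.
\item If $C=1$, then $I$ is injective as a smooth representation of every compact subgroup of $H$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) We may assume that $L$ is pro-$p$. Its image $D$ in $C$ is then a finite central $p$-group. So the ideal $\fn\subseteq R[D]$ generated by $p$ and the elements $d-1$, $d\in D$, is nilpotent.

The action of $L$ on $I$ commutes with that of $C$. By Lemma \ref{lem:slices}(2) it suffices to show that $\Hom_{R[C]}(X,I)$ is $L$-acyclic for every cyclic admissible $X$, where $L$ acts through $I$. Put $X_j=\fn^jX$. These are finitely generated subrepresentations of $X$, because $\fn^j$ is generated by finitely many central elements. Lemma \ref{lem:exact} gives exact sequences of $L$-representations
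\[
0\to\Hom_{R[C]}(X_j/X_{j+1},I)\to\Hom_{R[C]}(X_j,I)\to\Hom_{R[C]}(X_{j+1},I)\to0 .
\]
The group $D$ acts trivially on the left hand term, so $L$ acts on it through its isomorphic image in $H$. That term is injective in $\Mod_k^{\ladm}(H)$ by Lemma \ref{lem:slices}(4). Hence it is $L$-acyclic by Proposition \ref{prop:field}. Since $X_j=0$ for large $j$, descending induction on $j$ proves the claim.

(2) Apply Lemma \ref{lem:exact} to the inclusions of the ideals of $R$. By Baer's criterion, $I$ is an injective $R$-module.

Let $L\subseteq H$ be compact, and let $J$ be an injective envelope of $I$ in $\Mod_R^{\sm}(L)$. By Lemma \ref{lem:slices}(4) and Proposition \ref{prop:field}, the representation $I[\fm]$ is injective in $\Mod_k^{\sm}(L)$. The inclusion $I[\fm]\subseteq J[\fm]$ is essential, so it is an equality. Hence every nonzero $R$-submodule of $J$ meets $I$. As $I$ is a direct summand of the $R$-module $J$, we conclude that $I=J$.
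\end{proof}

\section{The Derived Functors on Locally Admissible Representations}

\subsection{Simple Factors of Rank at Most One}

Let $\mathbf{G}_1,\dots,\mathbf{G}_s$ be the simple factors of $\mathbf{G}$ of rank at most one. Let $\mathbf{C}\subseteq\mathbf{G}$ be the subgroup generated by the other simple factors, and let $\mathbf{T}$ be the connected centre. Put
\[
H=T\times G_1\times\dots\times G_s .
\]
The group $T$ is the product of a compact group and finitely many copies of $\ZZ$. So by Proposition \ref{prop:E}, the results of Section \ref{sec:products} apply to $H\times C$.

The multiplication map $H\times C\to G$ comes from a central isogeny. Thus it is open, and its kernel $\mu$ is finite and central, with $\mu\cap C=1$. Its image $G'$ is normal in $G$, and has finite index because the Galois cohomology of a finite group scheme over $F$ is finite.

\begin{lemma}\label{lem:summand}
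Let $I$ be injective in $\Mod_R^{\ladm}(G)$. Then there is an injective object $\widetilde I$ of $\Mod_R^{\ladm}(H\times C)$ such that $I|_{G'}$ is a direct summand of $\widetilde I^{\mu}$.
\end{lemma}

\begin{proof}
Restriction to $G'$ and its exact left adjoint $\ind_{G'}^G$ both preserve local admissibility \cite[Lemma 2.2]{ep}. So $I$ is injective in $\Mod_R^{\ladm}(G')$. Inflate $I$ to $H\times C$ and embed it into an injective object $\widetilde I$. Then $I\subseteq\widetilde I^\mu$ is an inclusion in $\Mod_R^{\ladm}(G')$, and therefore it splits.
\end{proof}

\begin{theorem}\label{thm:injective}
Let $I$ be injective in $\Mod_R^{\ladm}(G)$.
\begin{enumerate}
\item If $\mathbf{C}\subseteq\mathbf{P}$, then $I$ is $N_0$-acyclic.
\item If $\mathbf{C}=1$, then $I$ is injective as a smooth representation of every compact subgroup of $G$.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose $\widetilde I$ as in Lemma \ref{lem:summand}.

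(1) Since $\mathbf{C}\subseteq\mathbf{P}$, the product of the unipotent radicals of the $\mathbf{P}\cap\mathbf{G}_j$ maps isomorphically onto $\mathbf{N}$. So $N_0$ lifts to a torsion-free compact subgroup $\widetilde N_0\subseteq H$. Put $L=\widetilde N_0\,\mu\subseteq H\times C$. Then $L/\mu\cong N_0$, and the image of $L$ in $C$ is finite and central.

The projection $L\to H$ is injective. Indeed, suppose that $n\in\widetilde N_0$ and $(z,c)\in\mu$ satisfy $nz=1$. Then $n$ has finite order, so $n=z=1$, and $c=1$ because $\mu\cap C=1$.

By Theorem \ref{thm:product}(1), the representation $\widetilde I$ is acyclic for both $L$ and $\mu$. The Hochschild--Serre spectral sequence gives
\[
\HH^n(N_0,\widetilde I^\mu)=\HH^n(L,\widetilde I)=0\qquad(n>0).
\]
The same vanishing holds for the direct summand $I$.

(2) By Theorem \ref{thm:product}(2), the representation $\widetilde I$ is injective over every compact subgroup of $H$. Taking $\mu$-invariants is right adjoint to inflation. So $\widetilde I^\mu$, and hence $I$, is injective over every compact subgroup of $G'$.

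Now let $K\subseteq G$ be compact. The natural embedding $I\to\Ind_{G'}^GI$ lies in $\Mod_R^{\ladm}(G)$, so it splits. By Mackey's formula, the restriction of $\Ind_{G'}^GI$ to $K$ is a finite direct sum of copies of $\Ind_{K\cap G'}^KI$. This representation is injective.
\end{proof}

\begin{theorem}\label{thm:conjecture}
Suppose that $\mathbf{C}\subseteq\mathbf{P}$. Then for all $V\in\Mod_R^{\ladm}(G)$ and $n\geq0$ there are natural isomorphisms
\[
\RR^n_{\ladm}\Ord_P^GV\cong\HH^n\Ord_P^GV\cong\ind_{M^+}^M\HH^n(N_0,V).
\]
\end{theorem}

\begin{proof}
By Theorem \ref{thm:injective}(1), the $\delta$-functor $\HH^\bullet\Ord_P^G$ vanishes in positive degrees on the injective objects of $\Mod_R^{\ladm}(G)$. It is therefore universal, which gives the first isomorphism. The second is part of (O3).
\end{proof}

\subsection{The First Derived Functor}

In this subsection $G$ is arbitrary, $k$ is finite, and $M$ has semisimple rank at most one. We write $M=H_0*_{H_{01}}H_1$ as in \eqref{eq:amalgam}. These three subgroups contain $Z_M$ and are compact modulo $Z_M$. We abbreviate $\Ord=\Ord_P^G$ and $\Ind=\Ind_{\oP}^G$.

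\begin{lemma}\label{lem:fitting}
Let $0\to Y'\to Y\to X\to0$ be an exact sequence of smooth $M$-representations. Assume that $Y'$ is admissible and that $X$ is killed by an ideal $\fa\subseteq R[Z_M]$ of finite colength. Then there is a subrepresentation of $Y$ that surjects onto $X$ and is killed by an ideal $\fb\subseteq\fa$ of finite colength.
\end{lemma}

\begin{proof}
Let $x_1,\dots,x_t$ generate $\fa$. For $n\geq1$, the $x_1^nY$ form a descending chain of subrepresentations of $Y'$. By (S1) we have $x_1^{n_1}Y=x_1^{n_1+1}Y$ for some $n_1\geq1$. Therefore $Y=Y[x_1^{n_1}]+x_1Y$, and so $Y[x_1^{n_1}]$ surjects onto $X$.

Replace $Y$ by this subrepresentation and repeat the argument with $x_2,\dots,x_t$. The result is killed by $\fb=(x_1^{n_1},\dots,x_t^{n_t})$, which has finite colength.
\end{proof}

\begin{prop}\label{prop:efface}
Let $V$ be an admissible $G$-representation and let $c\in\HH^1\Ord V$. Then $V$ embeds into an admissible $W$ such that $c$ maps to zero in $\HH^1\Ord W$.
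\end{prop}

\begin{proof}
Embed $V$ into an injective object $J$ of $\Mod_R^{\sm}(G)$. By (O3) there is an exact sequence
\[
0\longrightarrow\Ord V\longrightarrow\Ord J\longrightarrow\Ord(J/V)\longrightarrow\HH^1\Ord V\longrightarrow0,
\]
and its outer terms are admissible by (O4). Lift $c$ to $u\in\Ord(J/V)$. As $u$ is locally finite under $Z_M$, the representation $\sigma=R[H_0]u$ has finite length over $R$. So $X=\ind_{H_0}^M\sigma$ is killed by an ideal of $R[Z_M]$ of finite colength. Let $\alpha\colon X\to\Ord(J/V)$ be the natural map, and let $X_0$ be the kernel of the composite $X\to\HH^1\Ord V$. Then $X/X_0$ is admissible.

We first find a subrepresentation $X_1\subseteq X$ such that $X/X_1$ is admissible and $\alpha|_{X_1}$ lifts to $\Ord J$. The fibre product $X_0\times_{\Ord(J/V)}\Ord J$ is an extension of $X_0$ by $\Ord V$. By Lemma \ref{lem:fitting} it has a subrepresentation $Y$ that surjects onto $X_0$ and is killed by an ideal $\fb$ of finite colength. We may take $\fb$ to kill $X$ as well. The kernel $Y'$ of $Y\to X_0$ is admissible.

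Put $S=R[Z_M]/\fb$, and let $\zeta\colon Z_M\to S^\times$ be the tautological character. Then $X$, $Y$ and $Y'$ lie in $\Mod_\zeta(M)$. Embed $Y'$ into $\Omega$ as in Lemma \ref{lem:embedding}. By Lemma \ref{lem:ext} we have $\Ext^1(X_0,\Omega)=0$, so this embedding extends to a map $Y\to\Omega$. Its kernel meets $Y'$ trivially, and hence maps isomorphically onto a subrepresentation $X_1\subseteq X_0$. The quotient $X_0/X_1$ is a subquotient of $\Omega$, so $X/X_1$ is admissible. The composite $X_1\to Y\to\Ord J$ lifts $\alpha|_{X_1}$.

By (O1), the map $\alpha$ corresponds to a map $\Ind X\to J/V$. Pulling back $J\to J/V$ along it gives an extension
\[
0\longrightarrow V\longrightarrow\widetilde W\longrightarrow\Ind X\longrightarrow0 .
\]
Consider the composite of the unit $X\to\Ord\Ind X$ with the connecting map $\Ord\Ind X\to\RR^1\Ord V$. By naturality it equals $\alpha$ followed by $\Ord(J/V)\to\RR^1\Ord V$, so its image contains $c$. Hence $c$ maps to zero in $\RR^1\Ord\widetilde W$.

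The lift of $\alpha|_{X_1}$ gives a splitting $\Ind X_1\to\widetilde W$ of the extension over $\Ind X_1$. The cokernel $W$ of this splitting is an extension of $\Ind(X/X_1)$ by $V$. So $W$ is admissible and contains $V$, and $c$ maps to zero in $\RR^1\Ord W=\HH^1\Ord W$.
\end{proof}

\begin{theorem}\label{thm:degree-one}
For $V\in\Mod_R^{\ladm}(G)$, the natural map $\RR^n_{\ladm}\Ord V\to\HH^n\Ord V$ is bijective for $n=1$ and injective for $n=2$.
\end{theorem}

\begin{proof}
Let $I$ be injective in $\Mod_R^{\ladm}(G)$. Any class in $\HH^1\Ord I$ comes from a class $c$ on an admissible subrepresentation of $I$. The inclusion of this subrepresentation into $I$ extends to the representation $W$ of Proposition \ref{prop:efface}. Hence $\HH^1\Ord I=0$.

Now embed $V$ into such an $I$. Both $\RR^1_{\ladm}\Ord V$ and $\HH^1\Ord V$ are the cokernel of $\Ord I\to\Ord(I/V)$, which settles $n=1$. For $n=2$ we obtain
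\[
\RR^2_{\ladm}\Ord V\cong\RR^1_{\ladm}\Ord(I/V)\cong\HH^1\Ord(I/V)\hookrightarrow\HH^2\Ord V .\qedhere
\]
\end{proof}

\section{The Derived Functors on All Smooth Representations}

From now on $G$, $P$ and $k$ are arbitrary. For a smooth $G$-representation $V$ put
\[
\cJ^jV=\ind_{M^+}^M\HH^j(N_0,V)=\HH^j(N_0,V)[b^{-1}].
\]
These are the right derived functors of $\cJ=\cJ^0$ on $\Mod_R^{\sm}(G)$.

The ring $B=R[Z_M]$ is Noetherian of dimension $a$. For a $B$-module $X$ let $\Gamma(X)$ be the submodule of locally finite vectors. Its derived functors are
\begin{equation}\label{eq:local}
\RR^i\Gamma(X)=\colim_{\fa}\Ext^i_B(B/\fa,X)=\bigoplus_{\fn}\HH^i_{\fn}(X).
\end{equation}
Here $\fa$ runs over the ideals of finite colength and $\fn$ over the maximal ideals. We use the following properties of local cohomology \cite{bs}. The functors $\RR^i\Gamma$ commute with filtered colimits. They vanish for $i>a$, and for $i>0$ on locally finite modules. If $X$ is a module over a finite commutative $B$-algebra, then \eqref{eq:local} may be computed over that algebra.

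On smooth $M$-representations, \eqref{eq:local} also gives the derived functors of $(-)^{\lf}$. To see this, let $X$ be an injective smooth $M$-representation and $U\subseteq M$ a compact open subgroup. Since $\ind_U^MR$ is free over $B$, the $B$-module $X^U=\Hom_M(\ind_U^MR,X)$ is injective. Passing to the union over $U$ gives $\RR^i\Gamma(X)=0$ for $i>0$.

\begin{lemma}\label{lem:gamma}
For every smooth $M^+$-representation $X$, the natural map $(\Ind_{M^+}^MX)^{\lf}\to\Gamma(X[b^{-1}])$ is bijective. In particular, $\HH^j\Ord_P^G=\Gamma\circ\cJ^j$ on all smooth representations.
\end{lemma}

\begin{proof}
Let $X'\subseteq X$ be the subrepresentation of $A_M^+$-locally finite vectors. A locally finite element of $\Ind_{M^+}^MX$ takes its values in $X'$. So by (O2) the left hand side is $X'[b^{-1}]$, which is contained in $\Gamma(X[b^{-1}])$.

Conversely, suppose that $x\in X$ becomes locally finite in $X[b^{-1}]$. The module $R[A_M^+]x$ is Noetherian, because $x$ is smooth and $A_M^+$ is finitely generated modulo compact open subgroups. Its $b$-power torsion is therefore killed by some $b^n$. Then $R[A_M^+]b^nx$ injects into $X[b^{-1}]$, and so it has finite length. Thus $b^nx\in X'$.
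\end{proof}

\begin{lemma}\label{lem:acyclic}
If $J$ is injective in $\Mod_R^{\sm}(G)$, then $\RR^i\Gamma(\cJ J)=0$ for $i>0$.
\end{lemma}

\begin{proof}
We have $\cJ J=\colim_l J^{K_l}[b^{-1}]$, so it suffices to treat $J^K[b^{-1}]$ for $K=K_l$. Put $B_K=R[A_M/(A_M\cap K)]$, a finite $B$-algebra. Let $B_K^+\subseteq B_K$ be the $R$-subalgebra generated by $A_M^+$. It is Noetherian, and $B_K=B_K^+[b^{-1}]$. It acts on $Q=\ind_K^GR$ by Hecke operators, and $J^K=\Hom_G(Q,J)$.

Let $\fa\subseteq B_K$ have finite colength. Then $B_K/\fa$ is a finitely generated $B_K^+$-module on which $b$ is invertible. Hence
\begin{align*}
\Ext^i_{B_K}\bigl(B_K/\fa,J^K[b^{-1}]\bigr)
&\cong\Ext^i_{B_K^+}\bigl(B_K/\fa,J^K\bigr)\\
&\cong\Hom_G\bigl(\Tor_i^{B_K^+}(B_K/\fa,Q),J\bigr)\\
&\cong\Hom_G\bigl(\Tor_i^{B_K}(B_K/\fa,Q[b^{-1}]),J\bigr).
\end{align*}
The first and third isomorphisms come from localizing at $b$, and the second uses that $J$ is injective. For $i>0$ the last group vanishes by (O5). Now take the colimit over $\fa$.
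\end{proof}

\begin{theorem}\label{thm:smooth}
On bounded below complexes of smooth $G$-representations there is a natural equivalence
\[
\RR\Ord_P^G\simeq\RR\Gamma\circ\ind_{M^+}^M\circ\,\RR(-)^{N_0}.
\]
In particular, for every smooth $V$ there is a spectral sequence
\[
E_2^{i,j}=\RR^i\Gamma(\cJ^jV)\Longrightarrow\RR^{i+j}\Ord_P^GV,\qquad E_2^{0,j}=\HH^j\Ord_P^GV .
\]
\end{theorem}

\begin{proof}
By Lemma \ref{lem:gamma} we have $\Ord_P^G=\Gamma\circ\cJ$. By Lemma \ref{lem:acyclic} the functor $\cJ$ takes injective objects to $\Gamma$-acyclic ones. So the derived functor of the composite is the composite of the derived functors.
\end{proof}

\begin{cor}
For a smooth $G$-representation $V$, the natural maps
\[
\RR^n\Ord_P^GV\longrightarrow\ind_{M^+}^M\HH^n(N_0,V)
\]
are bijective for all $n$ if and only if their targets are $A_M$-locally finite for all $n$. In that case both sides agree with $\HH^n\Ord_P^GV$.
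\end{cor}

\begin{proof}
If all $\cJ^jV$ are locally finite, then $E_2^{0,j}=\cJ^jV$ and $E_2^{i,j}=0$ for $i>0$. The converse holds because $\RR^n\Ord_P^GV$ is always locally finite.
\end{proof}

\begin{remark}
The terms with $i>0$ do occur. Let $a>0$ and $V=C_c^\infty(G,R)$, with $G$ acting by right translation. Then $V$ is $N_0$-acyclic. Summation over $N/N_0$ defines an $M^+$-equivariant surjection $V^{N_0}\to C_c^\infty(G/N,R)$, whose kernel is the $b$-power torsion. Thus $\cJ V\cong C_c^\infty(G/N,R)$. This is a nonzero free $B$-module, as $Z_M$ acts freely and properly on $G/N$. Hence $\HH^n\Ord_P^GV=0$ for all $n$, whereas $\RR^a\Ord_P^GV\neq0$.
\end{remark}

\begin{remark}
Let $\mathbb{L}_P^G$ be the left adjoint of derived parabolic induction. The appendix of \cite{hms}, joint with Heyer, shows that $\mathbb{L}_P^G\simeq\omega\otimes_R^{\mathbb{L}}\ind_{M^+}^M\RR(-)^{N_0}$ for a character $\omega$ placed in degree $-\dim_{\mathbb{Q}_p}N$. So Theorem \ref{thm:smooth} gives
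\[
\omega\otimes_R^{\mathbb{L}}\RR\Ord_P^GV^\bullet\simeq\RR\Gamma\bigl(\mathbb{L}_P^GV^\bullet\bigr)
\]
for every bounded below complex $V^\bullet$ of smooth representations. This is a form of Second Adjointness without an admissibility hypothesis.
\end{remark}

\end{document}
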